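\documentclass{amsart}
\usepackage{amsmath, amssymb}

\numberwithin{equation}{section}

\def\DD{{\mathcal D}}
\def\HH{{\mathcal H}}
\def\II{{\mathcal I}}
\def\YY{{\mathcal Y}}
\def\bbC{\mathbb{C}}
\def\bbD{\mathbb{D}}
\def\bbT{\mathbb{T}}
\def\bS{\mathbf{S}}
\newcommand{\Toe}{\mathbf{T}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\title[Contractions modelled by nonextreme $\HH(b)$ spaces]{Contractions modelled by nonextreme de~Branges--Rovnyak spaces: a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mashreghi and Timotin described by four conditions the contractions that are unitarily equivalent to the backward shift on a de Branges--Rovnyak space $\HH(b)$ with $b$ nonextreme. We give a short proof of their theorem, in corrected form, using neither dilation theory nor characteristic functions. A correction is unavoidable: as originally worded, the fourth condition follows from the first two, and the theorem has a counterexample. Once an orthogonal projection is inserted in that condition the theorem is true, the third condition becomes redundant, and the fourth says that the defect space of the contraction contains a cyclic vector for the adjoint.
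\end{abstract}

\maketitle

\section{Introduction}

A functional model replaces an abstract operator by a concrete one that acts on a space of functions. For Hilbert space contractions there are two classical constructions, due to Sz.-Nagy and Foias~\cite{SF} and to de Branges and Rovnyak~\cite{BR1, BR}. The simplest spaces of the second theory are the spaces $\HH(b)$, where $b$ lies in the unit ball of $H^\infty$; accounts of them can be found in~\cite{Sa, FM, Ti}. Each of them carries a distinguished contraction, the backward shift $X_b$.

When $b$ is not an extreme point of the unit ball, Sarason~\cite[IV-7]{Sa} realized $X_b$ as a part of the backward shift of multiplicity two. His construction was later extended to a larger class of spaces by Aleman and Malman~\cite{AM}. The operators that are unitarily equivalent to the \emph{forward} shift on a nonextreme space $\HH(b)$ were described by Luo, Gu and Richter~\cite{LGR}.

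The corresponding question for the backward shift was studied by Mashreghi and Timotin. Their main result~\cite[Theorem~7.2]{MT} states that a completely nonunitary contraction $T$ is unitarily equivalent to $X_b$ for some nonextreme $b\not\equiv0$ if and only if it satisfies four conditions (C1)--(C4), recalled in Section~\ref{se:conditions}. The argument uses regular factorizations of characteristic functions and a family of nonisometric dilations of $T$, which have to be shown completely nonunitary and whose maximal isometric parts have to be identified. We know of no other proof, and of no earlier correction.

That statement is false as it stands.\footnote{Wording and numbering refer to the arXiv version of~\cite{MT}; we have not compared it with the journal version.} A minor point is that all constant functions $b$ must be excluded. The serious point is that (C4) is a consequence of (C1) and (C2), so that Example~4.2 of~\cite{MT} contradicts the theorem. The repair is small: where (C4) asks that a vector lie outside certain subspaces, it should ask that the vector lie outside their projections onto the defect space. We call the resulting condition (C4$^*$).

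The purpose of this paper is to give a short proof of the repaired statement, Theorem~\ref{th:main}. The necessity part is stronger than the one in~\cite{MT}, since (C4$^*$) implies (C4). The sufficiency part needs neither (C3) nor the assumption on $\ker T$ in (C1). Besides basic facts about inner and outer functions, we use only the Beurling--Lax theorem and the polar decomposition.

The idea is to realize $T$ as the backward shift on the orthogonal complement of $\binom{b}{a}H^2$ in $H^2\oplus H^2$. The vector in (C4$^*$) selects a coordinate axis in $\bbC^2$, and the condition then says precisely that $a$ is outer. This observation (Lemma~\ref{le:key}) replaces all the dilation arguments. The realization itself is classical, and the criterion that some linear combination of $a$ and $b$ be outer appears, in terms of characteristic functions, in~\cite[Theorem~3.1]{MT}. We prove what we need of both.

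The paper is organized as follows. Section~\ref{se:prelim} fixes the notation, and Section~\ref{se:model} sets up the model. The four conditions are read in this model in Section~\ref{se:conditions}, and the theorem is deduced in Section~\ref{se:main}. Section~\ref{se:original}, which is not needed for the proof, gives the counterexample to the original statement and locates the error.

\section{Preliminaries}\label{se:prelim}

\subsection{General notations}

We write $H^2$ for the Hardy space of the unit disc $\bbD$, and $H^2(\bbC^2)=H^2\oplus H^2$. Multiplication by $z$ on these spaces is denoted by $S$ and $\bS$ respectively. The space $\bbC^2$, with its standard basis $e_1,e_2$, is identified with the constant functions in $H^2(\bbC^2)$. Subspaces are closed, and $P_K$ is the orthogonal projection onto $K$.

An \emph{inner column} is a function $B=\binom{b}{a}$ with $a,b\in H^\infty$ and $|a|^2+|b|^2=1$ a.e.\ on the unit circle $\bbT$. Multiplication by $B$ is then an isometry $M_B:H^2\to H^2(\bbC^2)$. We use the Beurling--Lax theorem (see~\cite[Chapter~V]{SF}) in the following form. If $M\subset H^2(\bbC^2)$ is an $\bS$-invariant subspace, then $W=M\ominus\bS M$ has dimension at most~2. The dimension is~1 if and only if $M=BH^2$ for an inner column $B$, and in that case $W=\bbC B$.

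\subsection{Contractions and scalar model operators}

For a contraction $T$ on a Hilbert space $H$, put $D_T=(I-T^*T)^{1/2}$ and $\DD_T=\overline{D_TH}$. Thus
\[
\|D_Tx\|^2=\|x\|^2-\|Tx\|^2,\qquad \DD_T=(\ker D_T)^\perp .
\]

If $\theta$ is a nonconstant inner function, let $K_\theta=H^2\ominus\theta H^2$. The compression $S_\theta=P_{K_\theta}S|K_\theta$ is called a \emph{scalar model operator}; its defect spaces have dimension~1. The operator $S^*|K_\theta$ is unitarily equivalent to the scalar model operator $S_{\tilde\theta}$, where $\tilde\theta(z)=\overline{\theta(\bar z)}$; the equivalence is given on $\bbT$ by $f\mapsto \bar z\,\tilde\theta(z)f(\bar z)$.

For brevity, a \emph{scalar subspace} of $T$ will be a $T$-invariant subspace $\YY$ such that $T|\YY$ is unitarily equivalent to a scalar model operator. In particular $\YY\ne\{0\}$.

\subsection{de Branges--Rovnyak spaces}

Let $b$ be in the unit ball of $H^\infty$, and let $\Toe_b$ be multiplication by $b$ on $H^2$. The space $\HH(b)$ is the range of $(I-\Toe_b\Toe_b^*)^{1/2}$, normed so that this operator is isometric on the orthogonal complement of its kernel. It is invariant under $S^*$, and $X_b=S^*|\HH(b)$.

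The function $b$ is nonextreme if and only if $\log(1-|b|^2)$ is integrable on $\bbT$, that is, if and only if there is an outer function $a$ for which $\binom ba$ is an inner column.

\section{A functional model}\label{se:model}

For an inner column $B$, define
\[
K_B=H^2(\bbC^2)\ominus BH^2,\qquad R_B=\bS^*|K_B .
\]
The kernel of $R_B$ consists of the constants in $K_B$, so
\begin{equation}\label{eq:kernel}
\ker R_B=\{w\in\bbC^2: w\perp B(0)\}.
\end{equation}
A constant unitary $2\times2$ matrix $U$ maps $K_B$ onto $K_{UB}$ and intertwines $R_B$ with $R_{UB}$. We call this change of coordinates a \emph{rotation}.

The first lemma is a special case of the classical representation of a contraction as a part of a backward shift~\cite{Ro, BR1, SF}.

\begin{lemma}\label{le:model}
A contraction $T$ satisfies
\begin{equation}\label{eq:class}
\dim\DD_T=2,\qquad \dim\DD_{T^*}=1,\qquad T^n\to0\text{ strongly}
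\end{equation}
if and only if it is unitarily equivalent to $R_B$ for a nonconstant inner column $B$. For $T=R_B$ with such a $B$, we have $\DD_T=P_{K_B}\bbC^2$. Moreover, evaluation at $0$ vanishes on $K_B\ominus\DD_T$ and maps $\DD_T$ bijectively onto $\bbC^2$.
\end{lemma}

\begin{proof}
Suppose that $T^n\to0$ strongly and $\dim\DD_T=2$, and identify $\DD_T$ with $\bbC^2$. The series $\sum_{n\ge0}\|D_TT^nx\|^2$ telescopes to $\|x\|^2$. Hence $x\mapsto\sum_{n\ge0} z^nD_TT^nx$ is an isometry into $H^2(\bbC^2)$, and it intertwines $T$ with $\bS^*$. So in both directions we may assume that $T=\bS^*|K$ for an $\bS^*$-invariant subspace $K\subset H^2(\bbC^2)$. Every such $T$ satisfies $T^n\to0$ strongly.

Put $M=K^\perp$ and $W=M\ominus\bS M$. For $f\in K$ we have $T^*f=P_K\bS f$ and $\bS f\perp\bS M$, whence
\begin{equation}\label{eq:defects}
\|f\|^2-\|Tf\|^2=\|f(0)\|^2,\qquad \|f\|^2-\|T^*f\|^2=\|P_W\bS f\|^2 .
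\end{equation}
Also $\bS^*W\subset K$, because $W\perp\bS M$. Taking orthogonal complements of the kernels in~\eqref{eq:defects}, we obtain
\[
\DD_T=P_K\bbC^2,\qquad \DD_{T^*}=\bS^*W .
\]
Thus $\dim\DD_T=2$ exactly when $M$ contains no nonzero constant. In that case $\bS^*$ is injective on $W$, and $\dim\DD_{T^*}=\dim W$.

By the Beurling--Lax theorem, \eqref{eq:class} therefore holds if and only if $M=BH^2$ for an inner column $B$ and $M$ contains no nonzero constant. A constant in $BH^2$ is orthogonal to $\bS BH^2$, hence lies in $W=\bbC B$. So the last requirement means that $B$ is nonconstant.

Finally, by~\eqref{eq:defects}, evaluation at $0$ has kernel $K\ominus\DD_T$. It is therefore injective on the two-dimensional space $\DD_T$.
\end{proof}

The second lemma is Sarason's description of $\HH(b)$ from~\cite[IV-7]{Sa}.

\begin{lemma}\label{le:Q}
Let $B=\binom ba$ be an inner column, and let $Q:K_B\to H^2$ be the first coordinate map. Then
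\[
\ker Q=\{0\}\oplus(aH^2)^\perp ,
\]
so $Q$ is injective if and only if $a$ is outer. In that case $b$ is nonextreme and $R_B$ is unitarily equivalent to $X_b$.
\end{lemma}

\begin{proof}
The vector $0\oplus g$ is orthogonal to $BH^2$ exactly when $g\perp aH^2$, and $aH^2$ is dense exactly when $a$ is outer. Suppose that $a$ is outer; then $b$ is nonextreme. The operator $QQ^*$ is the upper left entry of $P_{K_B}=I-M_BM_B^*$, so $QQ^*=I-\Toe_b\Toe_b^*$. Since $Q$ is injective, the polar decomposition gives
\[
Q=(I-\Toe_b\Toe_b^*)^{1/2}V,
\]
where $V$ is an isometry of $K_B$ onto $(\ker QQ^*)^\perp$. Hence $Q$ is unitary from $K_B$ onto $\HH(b)$, and clearly $QR_B=S^*Q$.
\end{proof}

\section{The four conditions}\label{se:conditions}

In our terminology, the conditions of~\cite{MT} read as follows.

\smallskip

({\bf C1}) $\dim\DD_T=2$ and $\dim\DD_{T^*}=\dim\ker T=1$.

\smallskip

({\bf C2}) $T^n\to0$ strongly.

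\smallskip

({\bf C3}) $T^*$ has no scalar subspace.

\smallskip

({\bf C4}) There is $\eta\in\DD_T$ such that $\eta\notin\YY$ for every scalar subspace $\YY$ of $T$.

\smallskip

\noindent The corrected form of the last one is:

\smallskip

({\bf C4$^*$}) There is a nonzero $\eta\in\DD_T$ such that $\eta\notin P_{\DD_T}\YY$ for every scalar subspace $\YY$ of $T$.

\smallskip

\noindent Since $P_{\DD_T}\eta=\eta$, condition (C4$^*$) implies (C4), with the same vector.

We first look at scalar subspaces in the model. Part (2) of the next lemma is obtained in~\cite[Lemmas~2.1 and~4.1]{MT} from the theory of regular factorizations.

\begin{lemma}\label{le:scalar}
Let $B=\binom ba$ be an inner column and $T=R_B$.
\begin{enumerate}
\item Every scalar subspace of $T$ is contained in $H^2v=\{hv:h\in H^2\}$ for some $v\in\bbC^2$.
\item If $a$ and $b$ have no nonconstant common inner divisor, then $T$ satisfies {\rm(C3)}.
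\end{enumerate}
\end{lemma}

\begin{proof}
(1) On a scalar subspace $\YY$, the quadratic form $\|f\|^2-\|Tf\|^2=\|f(0)\|^2$ has rank one. So the values $f(0)$, $f\in\YY$, fill a line $\bbC v$. The $n$th Taylor coefficient of $f\in\YY$ is $(T^nf)(0)$, which lies on this line because $\YY$ is invariant.

(2) Suppose that $\YY$ is $T^*$-invariant and $T^*|\YY$ is unitarily equivalent to $S_\theta$. Let $p_n$ be the Fej\'er means of $\theta$, which converge to $\theta$ boundedly a.e. For $g\in K_\theta$ we have $p_n(S_\theta)g=P_{K_\theta}(p_ng)\to P_{K_\theta}(\theta g)=0$. Hence, for $f\in\YY$,
\[
P_{K_B}(\theta f)=\lim P_{K_B}(p_nf)=\lim p_n(T^*)f=0 .
\]
Thus $\theta f=Bh$ with $h\in H^2$. Then $\theta$ divides both $ah$ and $bh$, and by hypothesis it divides $h$. It follows that $f\in BH^2\cap K_B=\{0\}$, so $\YY=\{0\}$, a contradiction.
\end{proof}

The following lemma is the main step.

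\begin{lemma}\label{le:key}
Let $B$ be a nonconstant inner column. Then $T=R_B$ satisfies {\rm(C4$^*$)} if and only if some rotation of $B$ has an outer second entry.
\end{lemma}

\begin{proof}
Let $\eta\in\DD_T$ be nonzero. By Lemma~\ref{le:model}, $\eta(0)\ne0$, and every nonzero vector of $\bbC^2$ occurs as such a value. After scaling $\eta$ and rotating, we may assume that $\eta(0)=e_2$. Write $B=\binom ba$ in these coordinates. It is enough to show that $\eta\in P_{\DD_T}\YY$ for some scalar subspace $\YY$ if and only if $a$ is not outer. By the last assertion of Lemma~\ref{le:model},
\[
\eta\in P_{\DD_T}\YY\iff f(0)=e_2\text{ for some }f\in\YY .
\]

If a scalar subspace $\YY$ contains such an $f$, then Lemma~\ref{le:scalar}(1) gives $\YY\subset H^2e_2$. Hence $\YY\subset\ker Q$, and $a$ is not outer by Lemma~\ref{le:Q}.

Conversely, if $a$ is not outer, then $aH^2\subset\theta H^2$ for a nonconstant inner function $\theta$ (take $\theta=z$ if $a\equiv0$). By Lemma~\ref{le:Q}, $\YY=\{0\}\oplus K_\theta$ is contained in $K_B$. It is a scalar subspace, since $T$ acts on it as $S^*|K_\theta$. It contains $0\oplus(1-\overline{\theta(0)}\theta)$, whose value at $0$ is a nonzero multiple of $e_2$.
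\end{proof}

\section{The main result}\label{se:main}

\begin{theorem}\label{th:main}
For a contraction $T$ on a Hilbert space, the following are equivalent:
\begin{enumerate}
\item $T$ is unitarily equivalent to $X_b$ for some nonconstant nonextreme function $b$.
\item $T$ satisfies {\rm(C1)}, {\rm(C2)}, {\rm(C3)} and {\rm(C4$^*$)}.
\item $T$ satisfies \eqref{eq:class} and {\rm(C4$^*$)}.
\end{enumerate}
\end{theorem}

\begin{proof}
(1)$\implies$(2). Choose an outer function $a$ such that $B=\binom ba$ is an inner column. By Lemma~\ref{le:Q} we may take $T=R_B$. Since $B$ is nonconstant, Lemma~\ref{le:model} gives~\eqref{eq:class}. Since $a(0)\neq0$, formula~\eqref{eq:kernel} gives $\dim\ker T=1$. Since $a$ is outer, (C3) follows from Lemma~\ref{le:scalar}(2) and (C4$^*$) from Lemma~\ref{le:key}.

(2)$\implies$(3) is obvious.

(3)$\implies$(1). By Lemma~\ref{le:model} we may take $T=R_B$ with $B=\binom ba$ nonconstant, and by Lemma~\ref{le:key} we may assume that $a$ is outer. By Lemma~\ref{le:Q}, $b$ is nonextreme and $T$ is unitarily equivalent to $X_b$. If $b$ were constant, the outer function $a$ would have constant modulus on $\bbT$, and $B$ would be constant.
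\end{proof}

The same model yields a criterion that does not mention invariant subspaces.

\begin{corollary}
A contraction $T$ is unitarily equivalent to $X_b$ for some nonconstant nonextreme $b$ if and only if it satisfies~\eqref{eq:class} and $\DD_T$ contains a cyclic vector for $T^*$.
\end{corollary}

\begin{proof}
In both directions we may take $T=R_B$ with $B$ nonconstant. Up to scaling and rotation, any nonzero vector of $\DD_T$ is $\zeta=P_{K_B}e_1$. For $f\in K_B$, the number $\langle f,T^{*n}\zeta\rangle=\langle (T^nf)(0),e_1\rangle$ is the $n$th Taylor coefficient of $Qf$. So $\zeta$ is cyclic for $T^*$ if and only if $Q$ is injective, that is, if and only if the second entry of $B$ is outer. Now apply Lemma~\ref{le:key} and Theorem~\ref{th:main}.
\end{proof}

\section{The original form of the theorem}\label{se:original}

Theorem~\ref{th:main} departs from~\cite[Theorem~7.2]{MT} in two places, and both changes are needed. First, if $b$ is a constant with $0<|b|<1$, then $\HH(b)$ is $H^2$ with a multiple of its usual norm. So $X_b$ is unitarily equivalent to $S^*$, and (C1) fails. Secondly, (C4) imposes no restriction.

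\begin{proposition}\label{pr:void}
Conditions {\rm(C1)} and {\rm(C2)} imply {\rm(C4)}.
\end{proposition}

\begin{proof}
Take $T=R_B$ with $B=\binom ba$ nonconstant, so that $\|B(0)\|<1$. By~\eqref{eq:kernel} and (C1), $B(0)\neq0$. After a rotation, $b(0)=0$ and $a(0)=r$ with $0<r<1$. For $w\in\bbC^2$ we have $P_{K_B}w=w-\langle w,B(0)\rangle B$. Hence $\DD_T$ contains
\[
P_{K_B}e_2=\begin{pmatrix}-rb\\1-ra\end{pmatrix}
\quad\text{and}\quad
P_{K_B}(e_1+e_2)=\begin{pmatrix}1-rb\\1-ra\end{pmatrix}.
\]
If $b\not\equiv0$, the entries of the first vector are linearly independent, since both are nonzero and exactly one vanishes at $0$. If $b\equiv0$, then $a$ is nonconstant, and the entries of the second vector are linearly independent. In either case $\DD_T$ contains a vector that lies in no space $H^2v$. By Lemma~\ref{le:scalar}(1), it lies in no scalar subspace.
\end{proof}

\begin{example}
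We use the pair of functions from~\cite[Example~4.2]{MT}. Let $c=1/10$,
\[
B(z)=\frac1{\sqrt2}\begin{pmatrix}z^2\\[2pt] (z-c)/(1-cz)\end{pmatrix},\qquad T=R_B .
\]
The column $B$ is inner and nonconstant, $B(0)\ne0$, and its entries have no nonconstant common inner divisor. By Lemma~\ref{le:model}, formula~\eqref{eq:kernel}, Lemma~\ref{le:scalar}(2) and Proposition~\ref{pr:void}, $T$ satisfies (C1)--(C4). By (C2), it is completely nonunitary.

A linear combination of the entries of $B$ has the form $p(z)/(1-cz)$, where
\[
p(z)=\alpha z^2(1-cz)+\beta(z-c).
\]
If $\beta=0$, then $p(0)=0$. If $\beta\neq0$, then $p$ has at most three zeros, and the sum of their reciprocals is $-p'(0)/p(0)=10$; so one of them lies in $\bbD$. Thus no linear combination of the entries is outer. By Lemma~\ref{le:key} and Theorem~\ref{th:main}, $T$ is not unitarily equivalent to $X_b$ for any nonconstant nonextreme $b$. Constant $b$ are ruled out by (C1).
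\end{example}

We end by explaining why (C4$^*$) is the condition to which the argument of~\cite{MT} leads. That argument uses a dilation $T_\xi$ of $T$, acting on a space $H\oplus\II_\xi$, whose defect space is $\DD_T\ominus\bbC e_\xi$ for a unit vector $e_\xi\in\DD_T$. The role of~\cite[Lemma~7.1]{MT} is to decide whether $T_\xi$ is isometric on $\YY\oplus\II_\xi$ for some scalar subspace $\YY$ of $T$. This happens exactly when $\YY$ is orthogonal to the defect space of $T_\xi$. Since $P_{\DD_T}\YY$ is a line, it happens exactly when $e_\xi\in P_{\DD_T}\YY$.

The proof of that lemma arrives at $e_\xi\in\YY$ instead, by using the inclusion $\DD_{T|\YY}\subset\DD_T$. This inclusion fails in general; the correct relation is $\DD_{T|\YY}=\overline{P_\YY\DD_T}$ (see~\cite[Section~2]{Ti}).

\end{document}
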